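\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=4cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}

\newcommand{\ACFA}{\mathrm{ACFA}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Ga}{\mathbb{G}_{a}}
\newcommand{\Gm}{\mathbb{G}_{m}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\wi}{\widehat{w}_{i}}

\title{Higher amalgamation in difference fields with an enriched fixed field}
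\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03C60, Secondary 03C45, 03C66, 12H10, 12L12}
\keywords{model theory, difference fields, higher amalgamation, multiplicative character, difference Galois groups}

\begin{document}

\begin{abstract}
We determine, for every $n$, the algebraically closed difference fields over which $n$-amalgamation holds in $\ACFA^{\times}$ and in $\ACFA^{+,\times}$, the theories of difference fields with a generic multiplicative character, respectively with both characters, on the fixed field. The answer is given by difference Galois groups. In $\ACFA^{\times}$, 5-amalgamation over a base implies $n$-amalgamation for all $n$, while 4-amalgamation does not. We also show that over a difference field satisfying Lang's theorem, in particular over a model of $\ACFA$, $n$-amalgamation passes from an arbitrary expansion of the fixed field to the whole difference field.
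\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is what happens to the theory $\ACFA$ of generic difference fields when its fixed field is given extra structure. The motivating examples come from number theory. Since $\ACFA$ is the limit theory of the Frobenius automorphisms \cite{Hfrob}, one is led to add the characters of the finite fields $\mathbb{F}_{q}$ to the structures $(\bar{\mathbb{F}}_{q},\mathrm{Frob}_{q})$. Hrushovski \cite{Hax} developed the model theory of pseudofinite fields with an additive character and proposed the corresponding expansion $\ACFA^{+}$. Ludwig \cite{L1} proved that $\ACFA^{+}$ is simple and determined the sets over which the Independence Theorem holds.

The Independence Theorem is the case $n=3$ of \emph{$n$-amalgamation}. The case $n=4$ is tied to the group configuration \cite{dPKM} and to definable groupoids \cite{Hgr}, and all levels can be separated in suitably constructed stable theories \cite{PS}. Natural theories of fields tend to have $n$-amalgamation for all $n$ at once, see \cite{CH,Sch}. In contrast, Ludwig \cite{L2} found a set over which $\ACFA^{+}$ has 3-amalgamation but not 4-amalgamation, and he proved that $n$-amalgamation holds over models. He asked for a conceptual explanation \cite[Section 5]{L2}. He also asked what happens for a multiplicative character, or for both characters, where neither of his arguments has an evident analogue \cite[Section 6.3]{L2}.

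We answer the second question completely, and we extend the theorem over models to arbitrary structure on the fixed field. Both results rest on one principle: the new fixed elements that appear when independent difference fields are put together are controlled by difference Galois groups.

\subsection*{Set-up and previous results}
We work in characteristic $0$, in a monster model $\U$ of $\ACFA$ with fixed field $F$. The base $E$ is an algebraically closed difference subfield, and $k=E\cap F$. The theories $\ACFA^{\times}$ and $\ACFA^{+,\times}$, proposed in \cite{L1} on the basis of \cite{L3}, add generic characters on $F$ as continuous logic predicates (Definition \ref{def:theories}). By \cite[Theorem 4.18]{L1}, $\ACFA^{+}$ has 3-amalgamation over $E$ exactly when $E$ is \emph{$\sigma$-AS-closed}, meaning that $\sigma(x)-x$ is surjective on $E$. We call $E$ \emph{multiplicatively $\sigma$-AS-closed} if $\sigma(x)/x$ is surjective on $E^{\times}$.

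More generally, consider an equation $\sigma(t)=gt$, where $G$ is a connected algebraic group over $k$ and $g\in G(E)$. (One also has to allow twists of $\sigma$ by automorphisms of finite order, see Definition \ref{def:twisted}.) The locus of a solution $t$ over $(EF)^{\alg}$ is a coset $tH$ of a connected algebraic group $H$ defined over $F$. We call the groups $H$ that arise in this way the \emph{difference Galois groups over $E$}. When we say that $H$ \emph{contains} $\Gm$ or $\Ga$, we mean a subgroup isomorphic to it over $F$.

\subsection*{Presentation of results}
The first theorem makes no assumption on the nature of the extra structure.

\begin{theoremintro}\label{thmA}
Assume that Lang's theorem holds in $E$: for every connected algebraic group $G$ over $k$, the map $t\mapsto\sigma(t)t^{-1}$ is surjective on $G(E)$. Let $\U^{*}$ be any expansion of $\U$ by discrete or continuous predicates on $F$, and let $F^{*}$ be the corresponding expansion of the field $F$. If $F^{*}$ has $n$-amalgamation over $k$, then $\U^{*}$ has $n$-amalgamation over $E$.
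\end{theoremintro}

Every model of $\ACFA$ satisfies the hypothesis. For an additive character, $F^{*}$ has $n$-amalgamation for all $n$ (see \cite{Hax} and \cite[Section 4]{L2}), so we recover Ludwig's theorem over models. A transfer theorem of a different kind, which applies to PAC structures, fields with operators and pairs, was obtained by Schilling \cite{Sch}.

For a multiplicative character we can treat every base.

\begin{theoremintro}\label{thmB}
In $\ACFA^{\times}$ the following hold.
\begin{enumerate}
\item 3-amalgamation holds over $E$ if and only if $E$ is multiplicatively $\sigma$-AS-closed.
\item 4-amalgamation holds over $E$ if and only if, in addition, no difference Galois group over $E$ contains $\Gm$.
\item 5-amalgamation holds over $E$ if and only if, in addition, every difference Galois group over $E$ is affine. In that case $n$-amalgamation holds over $E$ for all $n$.
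\end{enumerate}
\end{theoremintro}

\begin{theoremintro}\label{thmC}
In $\ACFA^{+,\times}$ the following are equivalent: 4-amalgamation holds over $E$; $n$-amalgamation holds over $E$ for all $n$; $E$ is multiplicatively $\sigma$-AS-closed and every difference Galois group over $E$ is a torus anisotropic over $F$.
\end{theoremintro}

The last step in Theorem \ref{thmB} is caused by abelian varieties. Whether it is a proper step depends on the arithmetic of $k$.

\begin{theoremintro}\label{thmD}
In some model of $\ACFA^{\times}$ there is a base $E$ over which 4-amalgamation holds and 5-amalgamation fails. This cannot happen if the absolute Galois group of $k$ is $\hat{\mathbb{Z}}$.
\end{theoremintro}

The example comes from the equation $\sigma^{2}(y)+y=e$ on an elliptic curve, over a base with $k=\mathbb{R}$. The second assertion uses the theorem of Im and Larsen \cite{IL} on ranks of abelian varieties over fields with procyclic Galois group.

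The Galois theory we need follows the pattern of Kolchin's strongly normal extensions. For difference fields, see \cite{BB}, and the binding groups of Chatzidakis--Hrushovski \cite{CH2} and Kamensky--Moosa \cite{KM}. We give direct proofs, because we need the equation to be defined over $E$ itself, with no assumption on $k$. The criterion of Section \ref{sec:criterion} adapts \cite[Section 3]{L2}, and the proof of Proposition \ref{prop:subgroup} is modelled on the degenerate case treated in \cite[Section 5]{L2}.

\subsection*{Structure of the article}
Section \ref{sec:prelim} collects preliminaries. Section \ref{sec:galois} introduces difference Galois groups, and Section \ref{sec:expansions} proves Theorem \ref{thmA}. In Section \ref{sec:criterion} we translate amalgamation with characters into a property of difference fields. Theorems \ref{thmB} and \ref{thmC} are proved in Section \ref{sec:characters}, and Theorem \ref{thmD} in Section \ref{sec:example}. We close with some questions.

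\section{Preliminaries}\label{sec:prelim}

\subsection{Difference fields}

\begin{convention}
Difference fields are inversive, and $K^{\sigma}$ is the fixed field of $K$. A \emph{closed set} is a small algebraically closed difference subfield of $\U$. Throughout, $E$ is closed and $k=E^{\sigma}$. The algebraic closure $\bar F$ of $F$ is the field of $\sigma$-periodic elements, and $\bar k=E\cap\bar F$. Juxtaposition denotes the compositum. Independence means algebraic independence, which over an algebraically closed field is linear disjointness.
\end{convention}

\begin{fact}[{\cite[Section 1]{CH}}]\label{fact:acfa}
$\ACFA$ eliminates imaginaries, $F$ is pseudofinite, and isomorphisms between closed sets are elementary. A small difference field extension of a closed set $A$ embeds in $\U$ over $A$, independently from any given small set. Each $(\U,\sigma^{m})$, $m\geq1$, is a model of $\ACFA$.
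\end{fact}

\begin{fact}\label{fact:const}
A difference subfield $K$ of $\U$ is linearly disjoint from $F$ over $K^{\sigma}$. Consequently:
\begin{enumerate}
\item $(KB)^{\sigma}=B$ for every field $K^{\sigma}\subseteq B\subseteq F$;
\item $L=KL^{\sigma}$ for every difference field $K\subseteq L\subseteq KF$;
\item if $c\in F$ is algebraic over $K$, its minimal polynomial has coefficients in $K^{\sigma}$.
\end{enumerate}
The same holds with $\sigma^{m}$ in place of $\sigma$.
\end{fact}

We call a closed set $A$ \emph{full} if $A^{\sigma}$ has absolute Galois group $\hat{\mathbb{Z}}$. Then $B^{\alg}=B\otimes_{A^{\sigma}}(A^{\sigma})^{\alg}$ for the fixed field $B$ of any algebraically closed difference field extending $A$. Models of $\ACFA$ are full.

\begin{lemma}\label{lem:union}
Let $\theta$ be an elementary map on a closed set $A$. Let $\beta$ be an elementary map on a small subset of $F$ containing $A^{\sigma}$, which agrees with $\theta$ on $A^{\sigma}$. Then $\theta\cup\beta$ is elementary.
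\end{lemma}
\begin{proof}
We may assume that $\beta$ is the identity. For a tuple $a$ in $A$ and a formula $\psi$, the set $\psi(a,F)$ is invariant under the automorphism $\sigma$ of $\U$. Its canonical parameter therefore lies in $A\cap F$ and is fixed by $\theta$. Hence $\psi(\theta(a),F)=\psi(a,F)$.
\end{proof}

\subsection{Independent type-amalgamation}
Put $\n=\{1,\dots,n\}$ and $\wi=\n\setminus\{i\}$. An \emph{independent $n$-system over $E$} is a family $(A_{w})_{w\subseteq\n}$, where $A_{1},\dots,A_{n}\supseteq E$ are closed and independent over $E$, and $A_{w}$ is the algebraic closure of the compositum of $E$ and the $A_{i}$, $i\in w$. If $E'\supseteq E$ is closed and independent from $A_{\n}$ over $E$, the fields $A'_{w}=(A_{w}E')^{\alg}$ form an independent system over $E'$, the \emph{base change} to $E'$.

\begin{definition}
In an expansion of $\U$, an \emph{$n$-amalgamation problem} over $E$ is a compatible family of complete types $p_{w}$ over $E$, for $w\subsetneq\n$, where $p_{w}$ is the type of an enumerated independent system indexed by the subsets of $w$. A \emph{solution} is an independent $n$-system realising all $p_{w}$. We say that \emph{$n$-amalgamation holds over $E$} if all $m$-amalgamation problems over $E$ with $m\leq n$ have a solution. For an expansion of $F$ and the base $k$, the definition is the same, with relative algebraic closures in $F$.
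\end{definition}

The next lemma is a form of the usual coheir argument, compare \cite[1.9]{CH} and \cite[Section 2.2]{L2}. Let $T$ be algebraically independent over an algebraically closed field $K_{0}$, and put $K_{S}=K_{0}(S)^{\alg}$ for $S\subseteq T$. Independent systems have this form. From now on we write both $\Ga$ and $\Gm$ additively when they are denoted by $C$.

\begin{lemma}\label{lem:spec}
Let $S,S_{1},\dots,S_{r}\subseteq T$.
\begin{enumerate}
\item For $C\in\{\Ga,\Gm\}$ we have $C(K_{S})\cap\sum_{j}C(K_{S_{j}})=\sum_{j}C(K_{S\cap S_{j}})$.
\item $K_{S}$ is linearly disjoint from the compositum of the $K_{S_{j}}$ over the compositum of the $K_{S\cap S_{j}}$.
\item Let $(K'_{S})$ be a second such family. Let $\theta_{j}:K_{S_{j}}\to K'_{S_{j}}$ be isomorphisms such that $\theta_{i}$ and $\theta_{j}$ restrict to the same isomorphism $K_{S_{i}\cap S_{j}}\to K'_{S_{i}\cap S_{j}}$. Then the $\theta_{j}$ extend to an isomorphism of the composita.
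\end{enumerate}
\end{lemma}
\begin{proof}
Choose $\lambda_{y}\in K_{0}$ for $y\in T\setminus S$. Take the valuation on $K_{S}(T\setminus S)$ that is trivial on $K_{S}$ and gives the $y-\lambda_{y}$ positive, rationally independent values, and extend it to $K_{T}$. Its residue field on $K_{S'}$ is $K_{S\cap S'}$, for every $S'\subseteq T$. Given finitely many non-zero elements of $K_{T}$, we can choose the $\lambda_{y}$ so that they are units: it suffices that the coefficients of their minimal polynomials over $K_{0}(T)$, and those of their inverses, be regular at $(\lambda_{y})$. Taking residues in a sum gives (1), and taking residues in a linear relation gives (2). Finally, (3) follows from (2) by induction on $r$.
\end{proof}

\begin{lemma}\label{lem:amalg}
Let $\mathcal{S}$ be a finite family of subsets of $T$ closed under intersection. For $S\in\mathcal{S}$ let $L_{S}$ be an algebraically closed difference field with transcendence basis $S$ over $K_{0}$, such that $L_{S'}$ is a difference subfield of $L_{S}$ when $S'\subseteq S$. Then the $L_{S}$ embed compatibly in $K_{T}$, over $K_{0}(S)$, and their automorphisms extend to one automorphism of $K_{T}$.
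\end{lemma}
\begin{proof}
Treat the members of $\mathcal{S}$ in increasing order. By Lemma \ref{lem:spec}(3), the embeddings of the $L_{S'}$ with $S'\subsetneq S$ extend to their compositum, and hence to an isomorphism $L_{S}\to K_{S}$ fixing $S$. Then apply Lemma \ref{lem:spec}(3) to the automorphisms.
\end{proof}

\subsection{The theories $\ACFA^{\times}$ and $\ACFA^{+,\times}$}
Let $\Psi:(F,+)\to S^{1}$ and $\chi:F^{\times}\to S^{1}$ be characters, extended by $0$ to continuous logic predicates on $\U$. Consider the following condition.

\begin{itemize}
\item[$(\star)$] Let $V$ be an absolutely irreducible variety over $F$, with morphisms $f_{1},\dots,f_{r}:V\to\Ga$ and $g_{1},\dots,g_{s}:V\to\Gm$ over $F$. Assume that no non-trivial $\mathbb{Z}$-linear combination of the $f_{i}$ and no non-trivial monomial in the $g_{j}$ is constant. Then the points $(\Psi(f_{i}(v)),\chi(g_{j}(v)))_{i,j}$, for $v\in V(F)$, are dense in $(S^{1})^{r+s}$.
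\end{itemize}

As in \cite{Hax} (see also \cite{L3}), this is ensured by an axiom scheme. The scheme says that a real-valued Laurent polynomial of degree at most $d$ without constant term has supremum $\geq0$ on these points, provided the assumption holds for coefficients and exponents bounded by $d$.

\begin{definition}\label{def:theories}
$\ACFA^{+,\times}$ is $\ACFA$ together with characters $\Psi,\chi$ satisfying this scheme. $\ACFA^{\times}$ is defined in the same way with $\chi$ alone and $r=0$.
\end{definition}

By the Weil--Deligne bounds, the scheme holds in characteristic $0$ ultraproducts of finite fields with $\Psi_{q}$ non-trivial and the order of $\chi_{q}$ tending to infinity. By Ax's theorem \cite{Ax}, every completion of $\ACFA$ is therefore consistent with both theories. In the next lemma $\U$ is a monster model of one of them.

\begin{lemma}\label{lem:qe}
Let $A$ be closed. Let $A'\supseteq A$ be a small algebraically closed difference field, with characters on its fixed field extending those of $A$. Then $A'$ embeds in $\U$ over $A$, preserving the characters. Consequently, character-preserving isomorphisms between closed sets are elementary.
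\end{lemma}
\begin{proof}
Amalgamate $A'$ freely over $A$ with a full closed set containing $A$. The characters extend to the amalgam because $S^{1}$ is divisible. So we may assume that $A$ is full. Put $B=A^{\sigma}$ and $B'=(A')^{\sigma}$.

The extension $B'/B$ is regular, so $B'/B$ and $(B')^{\times}/B^{\times}$ are torsion-free groups. Apply $(\star)$ to the spectra of finitely generated $B$-subalgebras of $B'$, and to bases of finitely generated subgroups of these two groups. By saturation we get a character-preserving $B$-embedding $\beta:B'\to F$. As $A$ is full, $\beta$ extends to an embedding of difference fields on $(B')^{\alg}$.

By Fact \ref{fact:acfa} we may regard $A'$ as a closed set, forgetting its characters, and then $\beta$ is elementary in the language of difference fields. By Lemma \ref{lem:union} so is $\mathrm{id}_{A}\cup\beta$. Any elementary extension of this map to $A'$ is as required. The last assertion follows by back-and-forth.
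\end{proof}

\section{Difference Galois groups}\label{sec:galois}

\begin{definition}\label{def:twisted}
A \emph{twisted group} over $E$ is a connected algebraic group $G$ over $\bar k$, with an isomorphism $\varphi$ over $\bar k$ from $G$ to its $\sigma$-conjugate $G^{\sigma}$, such that the map $\sigma_{G}=\varphi^{-1}\circ\sigma$ on $G(\U)$ satisfies $\sigma_{G}^{m}=\sigma^{m}$ for some $m\geq1$. An \emph{equation over $E$} is an equation $\sigma_{G}(t)=gt$ with $g\in G(E)$.
\end{definition}

The isomorphism $\varphi$ is a descent datum. It makes $G$ an algebraic group over $F$, and even over $A^{\sigma}$ for every full closed $A\supseteq E$. The $F$-points are the fixed points of $\sigma_{G}$, and the subvarieties defined over $F$ are the $\sigma_{G}$-stable ones. If $E$ is full, twisted groups are just connected groups over $k$. Until Section \ref{sec:example} we write $\sigma$ for $\sigma_{G}$. Every equation has solutions that are generic in $G$, and any two solutions differ by right multiplication by an element of $G(F)$.

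\begin{lemma}\label{lem:coset}
Let $t$ solve an equation over $E$, and let $A\supseteq E$ be closed. The locus $X$ of $t$ over $(AF)^{\alg}$ is a coset $tH$ of a connected subgroup $H$ defined over $F$.
\end{lemma}
\begin{proof}
We have $\sigma(X)=gX$, so $H=t^{-1}X$ is an absolutely irreducible variety over $F$ containing $1$. For $h\in H(F)$, the locus $Xh$ of $th$ is contained in $X$, so $Hh=H$. Since $F$ is PAC, $H(F)$ is Zariski dense in $H$. Hence $H$ is a subgroup.
\end{proof}

We write $H=\Gal(t/A)$. The groups $\Gal(t/E)$ are the \emph{difference Galois groups over $E$}. The dimension of $\Gal(t/A)$ is the transcendence degree of $t$ over $AF$, and the group shrinks as $A$ grows. A morphism $\pi$ of twisted groups maps $\Gal(t/A)$ onto $\Gal(\pi(t)/A)$.

Our aim is to show that all fixed elements of an independent system come from equations. A \emph{$\sigma^{m}$-copy} of a $\sigma^{m}$-stable field $N\supseteq E$ is its image under an $E$-embedding into $\U$ that commutes with $\sigma^{m}$.

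\begin{definition}
A finitely generated field extension $N\subseteq\U$ of $E$ is \emph{normal} if $\sigma^{m}(N)=N$ for some $m\geq 1$, and $N\bar F=N'\bar F$ for a $\sigma^{m}$-copy $N'$ independent from $N$ over $E$.
\end{definition}

By Fact \ref{fact:const}(2), this says that the fraction field of $N\otimes_{E}N$ is generated over either factor by periodic elements. So it does not depend on $m$ or on $N'$. If $t$ solves an equation, then $E(t)$ is normal.

\begin{lemma}\label{lem:normal}
Let $N$ be normal. There are $m\geq1$, a connected algebraic group $G_{0}$ defined over the fixed field of $\sigma^{m}$ in $E$, an element $g_{0}\in G_{0}(E)$ and a generic point $t_{0}$ of $G_{0}$ over $E$ such that
\[\sigma^{m}(t_{0})=g_{0}t_{0},\qquad E(t_{0})\cap\bar F=\bar k,\qquad E(t_{0})\bar F=N\bar F.\]
\end{lemma}
\begin{proof}
Among the normal extensions having the given compositum with $\bar F$, we may assume that $N$ has minimal transcendence degree. Write $N=E(a)$, with $a$ a generic point of a smooth affine variety $P$, and let $E(b)$ be an independent copy. Enlarging $m$, we have $E(a,b)=E(a,u)=E(b,u)$ for a finite tuple $u$ fixed by $\tau=\sigma^{m}$.

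\textit{Step 1: $N\cap\bar F=\bar k$.} Suppose that $z\in N\setminus E$ is periodic. We may assume that $\tau(z)=z$ and that $z$ is regular on $P$. Each prime divisor $D$ of $P$ defines a valuation $v_{D}$ on $E(a,b)$ that is trivial on $E(b)$. For all but finitely many $D$ the following hold:
\begin{itemize}
\item $v_{D}\circ\tau$ is again of the form $v_{D'}$;
\item the finitely many rational expressions witnessing $E(a,b)=E(a,u)=E(b,u)$ have denominators that are $v_{D}$-units.
\end{itemize}
The sets $\{D:v_{D}(z-\lambda)>0\}$, for $\lambda\in\mathbb{Q}$, are finite and pairwise disjoint, and almost all of them are non-empty. So one of them is non-empty and consists of divisors with both properties. It is permuted by $\tau$, so some $v_{D}$ in it is invariant under a power $\tau'$ of $\tau$.

Let $a_{0},u_{0}$ be the residues of $a,u$. Then $\tau'$ acts on the residue field $E(a_{0},b)$, which is the fraction field of $E(a_{0})\otimes_{E}E(b)$. It fixes $u_{0}$, and $E(a_{0},b)=E(a_{0},u_{0})=E(b,u_{0})$. Hence every embedding of $(E(a_{0}),\tau')$ in $\U$ over $E$ that is independent from $b$ has an image $N_{0}$ with $N_{0}\bar F=E(b)\bar F=N\bar F$. So $N_{0}$ is normal, contradicting minimality.

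\textit{Step 2: the group.} Let $k'=E^{\tau}$, so that $N^{\tau}=k'$ by Step 1. By Fact \ref{fact:const}, $E(a,b)^{\tau}$ is a finitely generated regular extension of $k'$. We may take $u=u(a,b)$ to generate it. For three independent copies $a,b,c$, the field $E(a,b,c)$ is generated over $E(b)$ by $u(a,b)$ and $u(b,c)$. So these tuples are independent over $k'$, and by Fact \ref{fact:const}(1) they generate $E(a,b,c)^{\tau}$ over $k'$. By symmetry, any two of $u(a,b),u(b,c),u(a,c)$ generate this field.

Thus $u(a,c)=u(a,b)\cdot u(b,c)$ defines a birational law of composition over $k'$. Four independent copies show that it is associative. By Weil's theorem \cite{Weil}, such a law is birationally equivalent over $k'$ to the law of a connected algebraic group $G_{0}$. So we may assume that $u$ takes values in $G_{0}$.

For a sufficiently general $p\in P(E)$, the map $\eta=u(p,-)$ is birational from $P$ to $G_{0}$, and $u(a,b)=\eta(a)^{-1}\eta(b)$. As $u(a,b)$ is fixed by $\tau$, the element $g_{0}=\tau(\eta(a))\eta(a)^{-1}=\tau(\eta(b))\eta(b)^{-1}$ is rational over $E(a)\cap E(b)=E$. Put $t_{0}=\eta(a)$.
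\end{proof}

\begin{proposition}\label{prop:key}
Let $(A_{w})$ be an independent $n$-system over $E$ and $c\in A_{\n}^{\sigma}$. There are a solution $t$ of an equation over $E$ and fields $L_{i}\subseteq A_{i}\cap E(t)\bar F$ such that $c$ is algebraic over $L_{1}\cdots L_{n}$.
\end{proposition}
\begin{proof}
By Fact \ref{fact:const}(3), and taking products of equations, we may assume that $c\in A_{1}\cdots A_{n}$.

Fix $i$, and let $B$ be the compositum of $E$ and the $A_{j}$, $j\neq i$. Choose a finite-dimensional $E$-subspace $W\subseteq B$ such that
\[R=\{(p,q)\in(A_{i}\otimes_{E}W)^{2}:p=cq\}\]
is non-zero. Let $L_{i}\supseteq E$ be the field of definition of this $A_{i}$-subspace. By linear disjointness, $L_{i}$ is the smallest field between $E$ and $A_{i}$ with $c\in L_{i}B$. So $L_{i}$ is $\sigma$-stable and finitely generated over $E$. Again by linear disjointness, $c$ lies in $L=L_{1}\cdots L_{n}$. We may therefore replace $B$ by the compositum of $E$ and the $L_{j}$, $j\neq i$, and choose $W$ anew, without changing $L_{i}$.

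Let $B^{(1)},\dots,B^{(r)}$ be $\sigma$-copies of $B$, independent from each other and from $L_{i}$ over $E$, with $r\geq2\dim W$. Let $c_{j}\in(L_{i}B^{(j)})^{\sigma}$ be the corresponding copy of $c$. The $j$-th copy of $W$ gives a linear equation $p^{(j)}=c_{j}q^{(j)}$ on $(\U\otimes_{E}W)^{2}$, which is satisfied by $R$. The solution space of the first $j$ equations is defined over $L_{i}B^{(1)}\cdots B^{(j)}$, and this field is linearly disjoint from $B^{(j+1)}$ over $E$. Hence the dimension drops at each step until the solution space is the span of $R$. It follows that $R$ is defined over $B^{(1)}\cdots B^{(r)}(c_{1},\dots,c_{r})$, so that $L_{i}\subseteq B^{(1)}\cdots B^{(r)}F$.

Consequently, if $N$ is the compositum of sufficiently many independent $\sigma$-copies of $L$, then $NF$ contains every $\sigma$-copy of $L$ that is independent from $N$. So $N$ is normal, and we may choose it with $L\subseteq NF$. Take $m,G_{0},g_{0},t_{0}$ as in Lemma \ref{lem:normal}. Let $G=G_{0}\times G_{0}^{\sigma}\times\dots\times G_{0}^{\sigma^{m-1}}$, twisted by the cyclic shift. Then $t=(t_{0},\sigma(t_{0}),\dots,\sigma^{m-1}(t_{0}))$ satisfies $\sigma_{G}(t)=(g_{0},1,\dots,1)\,t$, and $L\subseteq E(t)\bar F$.
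\end{proof}

We will need two observations about abelian varieties. Recall that abelian subvarieties of an abelian variety over $\bar k$ are defined over $\bar k$. For the structure theory of algebraic groups we refer to \cite{Br}.

\begin{lemma}\label{lem:abelian}
\begin{enumerate}
\item Let $H=\Gal(t/E)\subseteq G$. There is a morphism $\pi$ from $G$ to a twisted abelian variety $J$ such that $\Gal(\pi(t)/E)=J$ and $H\cap\ker\pi$ is affine. In particular $J=0$ if and only if $H$ is affine.
\item Suppose that $\Gal(x/E)=J$ for an equation $\sigma(x)=x+e$ on a twisted abelian variety $J\neq0$. Then some difference Galois group over $E$ contains $\Ga$. If $\sigma$ fixes a non-torsion point of the dual $J^{\vee}(\bar k)$, then some difference Galois group over $E$ contains $\Gm$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Divide $G$ by its largest connected affine subgroup. Then divide further by a complement over $F$ to the image of $H$, which exists by Poincar\'e reducibility.

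(2) Let $\tilde J$ be the universal vector extension of $J$ in the first case, and the extension of $J$ by $\Gm$ given by the fixed point in the second. The twisting isomorphism lifts canonically, so $\tilde J$ is a twisted group. Lift $e$ to $\tilde J(E)$. The Galois group $\tilde H$ of the lifted equation maps onto $J$. As the extension does not split over any isogeny, the kernel of $\tilde H\to J$ is infinite. It is a vector group over $F$ in the first case, and $\Gm$ in the second.
\end{proof}

\section{Higher amalgamation in arbitrary expansions}\label{sec:expansions}

\begin{lemma}\label{lem:fixed}
Let $c$ and $t$ be as in Proposition \ref{prop:key}, and let $(A'_{w})$ be the base change to some $E'$ with $t\in(E'F)^{\alg}$. Then $c$ is algebraic over $B_{1}\cdots B_{n}$, where $B_{i}=(A'_{i})^{\sigma}$.
\end{lemma}
\begin{proof}
The field $L_{i}\subseteq A'_{i}$ is algebraic over $E'F$. As $A'_{i}$ is linearly disjoint from $F$ over $B_{i}$, it is algebraic over $E'B_{i}$. So $c$ is algebraic over $E'B_{1}\cdots B_{n}$, and we conclude by Fact \ref{fact:const}(1) and (3).
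\end{proof}

In particular, if all difference Galois groups over $E$ are trivial, then the fixed fields $B_{w}=A_{w}^{\sigma}$ of an independent system over $E$ form an independent system in $F$.

For any independent system we may choose transcendence bases $T_{0}$ of $E$ over $k$, $S_{i}$ of $A_{i}^{\sigma}$ over $k$, and $T_{i}$ of $A_{i}$ over $EA_{i}^{\sigma}$. Their union is algebraically independent over $\bar k$. We call these \emph{adapted bases}.

\begin{proof}[Proof of Theorem \ref{thmA}]
Apply Lang's theorem to $\mathrm{GL}_{m}$ and the permutation matrix of an $m$-cycle. The entries of a solution generate an extension of $k$ of degree $m$, so $E$ is full. Hence every equation over $E$ has a solution in $E$, and all difference Galois groups over $E$ are trivial.

We claim that an isomorphism $\theta$ over $E$ between closed sets is elementary in $\U^{*}$ as soon as its restriction to the fixed fields is elementary in $F^{*}$. It suffices to see that such maps form a back-and-forth system. Let $\theta$ be defined on $A$, and let $A'\supseteq A$ be closed. Extend $\theta|_{A^{\sigma}}$ to an $F^{*}$-elementary map $\beta$ on $(A')^{\sigma}$. As $E$ is full, $\beta$ extends to an isomorphism between the algebraic closures that commutes with $\sigma$. So $\beta$ is elementary in $\U$. By Lemma \ref{lem:union}, $\theta\cup\beta$ extends to an isomorphism on $A'$. This proves the claim.

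Now let $(p_{w})$ be an $m$-amalgamation problem over $E$ with $m\leq n$. It describes a compatible family of difference fields $A_{w}$, $w\subsetneq\mathbf{m}$, with fixed fields $B_{w}$. By Lemma \ref{lem:fixed}, the $F^{*}$-types of the $B_{w}$ form an amalgamation problem over $k$. Choose a solution, and identify the $B_{w}$ with the corresponding subfields of its top field $B_{\mathbf m}\subseteq F$. Since $B_{w}^{\alg}=B_{w}\otimes_{k}\bar k$, this also identifies the difference fields $B_{w}^{\alg}\subseteq A_{w}$ compatibly with subfields of $B_{\mathbf m}^{\alg}$.

Choose adapted bases. Apply Lemma \ref{lem:amalg}, with $K_{0}=\bar k$, to the fields $A_{w}$ for $w\subsetneq\mathbf{m}$ and $B_{w}^{\alg}$ for $w\subseteq\mathbf{m}$. Embed the resulting difference field in $\U$ over $B_{\mathbf m}^{\alg}$. By Lemma \ref{lem:union}, the image of $E$ has the same type as $E$ over $B_{\mathbf m}$, so we may arrange that the embedding is the identity on $E$ and on $B_{\mathbf m}$. The images of the $A_{w}$ belong to an independent system over $E$, and by the claim they realise the $p_{w}$.
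\end{proof}

\section{A criterion for higher amalgamation with characters}\label{sec:criterion}

Let $C$ be $\Ga$ or $\Gm$, and let $(A_{w})$ be an independent $n$-system over $E$. We adapt the terminology of \cite{L2}.

\begin{definition}
An element $c\in C(A_{\n}^{\sigma})$ is \emph{decomposable} if it lies in $\sum_{i}C(A_{\wi})$, and \emph{ff-decomposable} if it lies in $\sum_{i}C(A_{\wi}^{\sigma})$. It is \emph{virtually ff-decomposable} if a positive multiple of it is ff-decomposable. Property $P_{n}(C)$ holds over $E$ if, in every independent $n$-system over $E$, decomposable elements are ff-decomposable.
\end{definition}

Note that $P_{1}(C)$ always holds.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item $P_{2}(C)$ holds if and only if $\sigma-1$ is surjective on $C(E)$.
\item If $C=\Ga$ or $P_{2}(C)$ holds, virtually ff-decomposable elements are ff-decomposable.
\item A decomposable element that is algebraic over $A_{1}^{\sigma}\cdots A_{n}^{\sigma}$ is virtually ff-decomposable.
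\item Assume $P_{j}(C)$ for $j\leq n$. Let $\mathcal{D}$ be a non-empty downward closed family of subsets of $\n$. Then every fixed element of $\sum_{w\in\mathcal{D}}C(A_{w})$ lies in $\sum_{w\in\mathcal{D}}C(A_{w}^{\sigma})$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $b_{1}-b_{2}$ is fixed, with $b_{i}\in C(A_{i})$, then $(\sigma-1)b_{1}=(\sigma-1)b_{2}=e\in C(E)$. The difference $b_{1}-b_{2}$ is ff-decomposable exactly when $e\in(\sigma-1)C(E)$. Every $e$ occurs, by taking independent solutions of $(\sigma-1)b=e$.

(2) This is clear for $\Ga$. For $\Gm$, let $rc=\sum d_{i}$ with $d_{i}\in C(A_{\wi}^{\sigma})$, and choose $d'_{i}\in C(A_{\wi})$ with $rd'_{i}=d_{i}$. Then $(\sigma-1)d'_{i}$ is torsion, so it equals $(\sigma-1)e_{i}$ with $e_{i}\in C(E)$. The $d'_{i}-e_{i}$ are fixed, and their sum differs from $c$ by a fixed element of $C(E)$.

(3) Apply Lemma \ref{lem:spec}(1) to adapted bases, with $S=\bigcup S_{i}$. We get $c=\sum b_{i}$ with periodic $b_{i}\in C(A_{\wi})$. Now apply $1+\sigma+\dots+\sigma^{m-1}$, where $m$ is a common period.

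(4) Write the element as $\sum_{w\in\mathcal{D}'}d_{w}$ with $d_{w}\in C(A_{w}^{\sigma})$, where $\mathcal{D}'\supseteq\mathcal{D}$ is downward closed and minimal. Suppose $w$ is maximal in $\mathcal{D}'\setminus\mathcal{D}$. By Lemma \ref{lem:spec}(1), $d_{w}\in\sum_{v\subsetneq w}C(A_{v})$. By $P_{|w|}(C)$ we can then remove $w$ from $\mathcal{D}'$, a contradiction.
\end{proof}

By Lemmas \ref{lem:fixed} and \ref{lem:basic}, all properties $P_{n}(C)$ hold over a model of $\ACFA$.

\begin{proposition}\label{prop:criterion}
$\ACFA^{\times}$ has $(n+1)$-amalgamation over $E$ if and only if $P_{j}(\Gm)$ holds over $E$ for all $j\leq n$. The same is true for $\ACFA^{+,\times}$, with $P_{j}(\Ga)$ and $P_{j}(\Gm)$.
\end{proposition}
\begin{proof}
Assume the properties, and consider an $m$-amalgamation problem with $m\leq n+1$. By Lemma \ref{lem:amalg}, the underlying difference fields amalgamate to a system $(A_{w})$. For each relevant $C$, the types prescribe compatible characters on the groups $C(A_{w}^{\sigma})$, $w\subsetneq\mathbf{m}$. We glue them in order of increasing $|w|$. By Lemma \ref{lem:spec}(1) and $P_{|w|}(C)$, the group $C(A_{w}^{\sigma})$ meets the sum of the earlier groups in $\sum_{v\subsetneq w}C(A_{v}^{\sigma})$, where the characters agree. Extend the resulting character to $C(A_{\mathbf m}^{\sigma})$. Lemma \ref{lem:qe} now gives a solution.

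Conversely, let $c$ witness the failure of $P_{j}(C)$ in a system $(A_{w})_{w\subseteq\mathbf{j}}$. Add as a new corner a model $A_{j+1}\supseteq E$ of $\ACFA$, independent from $A_{\mathbf j}$. As $P_{j}(C)$ holds over $A_{j+1}$, we have $c=\sum_{i\leq j}d_{i}$, where $d_{i}$ is a fixed element of the face of the $(j+1)$-system that omits $i$.

There is a character of $C(A_{\mathbf j}^{\sigma})$ that is trivial on the ff-decomposable elements and non-trivial at $c$. Multiply the given character on the face $A_{\mathbf j}$ by it, and leave all other faces unchanged. By Lemma \ref{lem:qe} this defines a $(j+1)$-amalgamation problem. By Lemma \ref{lem:spec}(3), the relation $c=\sum d_{i}$ would hold in any solution. This contradicts the prescribed values of the character.
\end{proof}

\section{Higher amalgamation in $\ACFA^{\times}$ and $\ACFA^{+,\times}$}\label{sec:characters}

\subsection{Affine Galois groups}
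Our strategy is to pass to a base $E'$ over which a given equation becomes trivial, to apply Lemma \ref{lem:fixed} there, and to descend again. Call a closed extension $E'=E(y)^{\alg}$ of $E$
\begin{itemize}
\item an \emph{additive step} if $y$ is transcendental and $\sigma(y)=y+e$ with $e\in E$, and a \emph{constant step} if moreover $e=0$;
\item a \emph{toric step} if $y$ is a generic point of a twisted torus that is anisotropic over $F$, and solves an equation over $E$.
\end{itemize}

\begin{lemma}\label{lem:tower}
Assume that $H=\Gal(t/E)$ is affine and does not contain $\Gm$. Then $H$ is solvable, and there is a finite tower of additive and toric steps from $E$ to some $E'$ with $t\in(E'F)^{\alg}$. If $H$ is a torus, constant and toric steps suffice.
\end{lemma}
\begin{proof}
As $F$ is PAC, $H$ has a Borel subgroup over $F$, and a maximal torus over $F$ inside it. If $H$ were not solvable, the sum of the positive coroots would be a non-zero cocharacter over $F$. So $H$ is solvable, and its maximal tori over $F$ are anisotropic.

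We argue by induction on $\dim H$. If $H\neq1$, it has a quotient $Q$ over $F$ that is a non-trivial anisotropic torus or $\Ga$. Finitely many constant steps lead to a field $E_{1}$ over which $H$, the map $H\to Q$ and the coset $tH$ are defined. Choose an $E_{1}$-point $s$ of $tH$. Then $s^{-1}t$ is generic in $H$ over $E_{1}$, and it solves the equation with coefficient $\sigma(s)^{-1}gs\in H(E_{1})$. Its image $y$ in $Q$ defines a toric or additive step $E_{2}$. The group $\Gal(t/E_{2})$ lies in the kernel of $H\to Q$, so the induction hypothesis applies.
\end{proof}

The condition $t\in(E'F)^{\alg}$ does not depend on the choice of the solution $t$. So we may move the tower by an automorphism over $E$, to make it independent from any given small set.

\begin{lemma}\label{lem:descent}
Let $(A'_{w})$ be the base change of $(A_{w})$ to a closed set $E'=E(y)^{\alg}$, where $E(y)$ is $\sigma$-stable. Let $c\in C(A_{\n}^{\sigma})$ be virtually ff-decomposable in $(A'_{w})$.
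\begin{enumerate}
\item A positive multiple of $c$ is a sum of elements $d_{i}\in C(A_{\wi}(y)^{\sigma})$.
\item If $E'$ is a constant or toric step, or if it is an additive step and $C=\Gm$, then $c$ is virtually ff-decomposable in $(A_{w})$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The field $A_{w}(y)$ is relatively algebraically closed in $K=A_{\n}(y)$. So the minimal polynomial over $K$ of a fixed element of $A'_{w}$ has coefficients in $A_{w}(y)^{\sigma}$. Take the trace or the norm from a finite extension of $K$ containing all terms of the decomposition.

(2) It suffices to find a homomorphism $\rho:C(K^{\sigma})\to C(A_{\n}^{\sigma})$ that is multiplication by a positive integer on $C(A_{\n}^{\sigma})$ and maps each $C(A_{w}(y)^{\sigma})$ into $C(A_{w})$.

For an additive step and $C=\Gm$, take the leading coefficient at $y=\infty$. For a constant step and $C=\Ga$, take the constant term of the Laurent expansion at $y=\infty$. Both commute with $\sigma$.

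For a toric step, $\sigma$ acts on the character lattice $X$ of the torus with some finite order $m$ and without non-zero invariants. It sends the monomial $y^{\xi}$ to an $E^{\times}$-multiple of $y^{\sigma\xi}$. Fix a group ordering $\prec$ of $X$. Each of the orderings $\sigma^{j}(\prec)$, $0\leq j<m$, gives an expansion of the elements of $K$ as Hahn series, and $\sigma$ permutes these expansions cyclically. For $C=\Ga$, let $\rho$ be the sum of the $m$ constant terms. For $C=\Gm$, let $\rho$ be the product of the $m$ leading terms. In both cases $\rho$ commutes with $\sigma$. In the second case the image of a fixed element is a fixed monomial, so its exponent is $\sigma$-invariant and hence zero.
\end{proof}

\begin{proposition}\label{prop:affine}
If all difference Galois groups over $E$ are affine and do not contain $\Gm$, then every decomposable element for $C=\Gm$ is virtually ff-decomposable, for all $n$. If they are all anisotropic tori, the same holds for $C=\Ga$.
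\end{proposition}
\begin{proof}
Given a decomposable $c$, take $t$ from Proposition \ref{prop:key}, and a tower as in Lemma \ref{lem:tower} that is independent from $A_{\n}$. After base change to the top of the tower, $c$ is virtually ff-decomposable by Lemmas \ref{lem:fixed} and \ref{lem:basic}(3). Descend through the tower using Lemma \ref{lem:descent}.
\end{proof}

\subsection{Obstructions}

\begin{proposition}\label{prop:subgroup}
If a difference Galois group over $E$ contains $C\in\{\Ga,\Gm\}$, then $P_{2}(C)$ or $P_{3}(C)$ fails over $E$.
\end{proposition}
\begin{proof}
Let $S\subseteq H=\Gal(t/E)$ be isomorphic to $C$ over $F$, and assume $P_{2}(C)$ and $P_{3}(C)$. Choose a full closed set $E_{1}$ with $E\subseteq E_{1}\subseteq(EF)^{\alg}$, over whose fixed field $S$ and this isomorphism are defined. Let $\xi=tS\in G/S$ and $A_{1}=E_{1}(\xi)^{\alg}$. This is a closed set, and $A_{1}F$ has transcendence degree $\dim H-1$ over $EF$. Hence the equation $\sigma(t)=gt$ has no solution in $G(A_{1})$.

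Choose solutions $t_{2},t_{3}$ such that $A_{1}$ and the fields $A_{j}=E(t_{j})^{\alg}$ are independent over $E$. Choose $s\in G(A_{1})$ with $sS=\xi$, and put $\varepsilon=\sigma(s)^{-1}gs\in S(A_{1})$. The point $t_{j}^{-1}\xi$ of $G/S$ is rational over $A_{1j}^{\sigma}$. By Hilbert's Theorem 90 it lifts to some $h_{j}\in G(A_{1j}^{\sigma})$. Then $b_{j}=s^{-1}t_{j}h_{j}$ lies in $S(A_{1j})$ and satisfies $\sigma(b_{j})=\varepsilon b_{j}$.

Identify $S$ with $C$, written additively. The element $b_{2}-b_{3}$ is fixed and lies in $C(A_{12})+C(A_{13})$. By Lemma \ref{lem:basic}(4), it equals $d_{2}-d_{3}$ with $d_{j}\in C(A_{1j}^{\sigma})$. Then $b=b_{2}-d_{2}=b_{3}-d_{3}$ lies in $C(A_{1})$ and satisfies the same equation as the $b_{j}$. So $sb\in G(A_{1})$ solves $\sigma(t)=gt$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:nonaffine}
If $P_{j}(\Gm)$ holds over $E$ for all $j\leq4$, then all difference Galois groups over $E$ are affine.
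\end{proposition}
\begin{proof}
Otherwise Lemma \ref{lem:abelian}(1) gives an equation $\sigma(x)=x+e$ with Galois group a twisted abelian variety $J\neq0$. Choose a non-torsion point $\gamma\in J^{\vee}(F)$, for instance one that is generic over $\bar k$. Choose a full closed set $A_{4}$ with $E\subseteq A_{4}\subseteq(EF)^{\alg}$ and $\gamma$ rational over $B=A_{4}^{\sigma}$. Let $\tilde J$ be the extension of $J$ by $C=\Gm$ over $B$ with class $\gamma$. Let $x_{1},x_{2},x_{3}$ be independent generic solutions over $A_{4}$, and put $A_{i}=E(x_{i})^{\alg}$. This defines an independent 4-system over $E$.

Lift $x_{i}$ to $\tilde x_{i}\in\tilde J(A_{i4})$. By Hilbert's Theorem 90, $h_{ij}=x_{j}-x_{i}$ lifts to some $\tilde h_{ij}\in\tilde J(A_{ij4}^{\sigma})$. The element $c=\tilde h_{12}+\tilde h_{23}-\tilde h_{13}$ of $C$ is fixed. It is the signed sum of the elements $\tilde h_{ij}-\tilde x_{j}+\tilde x_{i}\in C(A_{ij4})$. By Lemma \ref{lem:basic}(4), we can change the lifts $\tilde h_{ij}$ so that
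\[\tilde h_{12}+\tilde h_{23}=\tilde h_{13}.\]

Since $x_{i}$ is generic in $J$ over $A_{4}F$, the fixed field of $A_{4}(x_{i})$ is $B$. The field $A_{ij4}$ is algebraic over $A_{4}(x_{i},h_{ij})$. So $A_{ij4}^{\sigma}$ is algebraic over $B(h_{ij})$, by Fact \ref{fact:const}. Hence the locus $V_{ij}$ of $\tilde h_{ij}$ over $B^{\alg}$ has dimension $\dim J$ and dominates $J$.

As $\tilde h_{12}$ and $\tilde h_{23}$ are independent over $B$, we get $V_{12}+v=V_{13}$ for all $v\in V_{23}$. The stabiliser of $V_{12}$ thus contains $V_{23}-V_{23}$. It is therefore a subgroup of $\tilde J$ of dimension $\dim J$ that maps onto $J$. So the extension splits over an isogeny and $\gamma$ is torsion, a contradiction.
\end{proof}

\subsection{4-amalgamation}
It remains to show that abelian varieties by themselves do not obstruct $P_{3}(\Gm)$. In this subsection $\Gm$ is written multiplicatively.

\begin{lemma}\label{lem:rankone}
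Let $A$ be closed, and let $f\in(AF)^{\alg}$ be non-zero with $u=\sigma(f)/f\in A$. Then a positive power of $u$ has the form $\sigma(a)/a$ with $a\in A^{\times}$.
\end{lemma}
\begin{proof}
The element $f$ is algebraic over $A(z)$, where $z$ is a tuple from $F$ that is algebraically independent over $A$. Let $a$ be the leading coefficient, for a monomial order in $z$, of the norm of $f$ to $A(z)$.
\end{proof}

Let $x$ solve an equation $\sigma(x)=x+e$ on a twisted abelian variety $J$, with $\Gal(x/E)=J$. If $A\supseteq E$ is closed and $x$ is generic over $A$, then $A(x)$ is the function field of $J_{A}$. The automorphism $\sigma$ of $A(x)$ acts on divisors by $D\mapsto\sigma(D)-e$. \emph{Invariant} will refer to this action.

\begin{lemma}\label{lem:divisors}
Assume that no difference Galois group over $E$ contains $\Gm$. Let $D$ be an invariant divisor on $J_{A}$ whose class lies in $\Pic(J_{E})$. Then a positive multiple of $D$ is the divisor of a fixed element of $A(x)$.
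\end{lemma}
\begin{proof}
We first show that the class $[D]$ is torsion. Its N\'eron--Severi class is fixed by $\sigma$. Sum the $\sigma$-conjugates of a representative over $\bar k$. This gives $r[D]=\mathcal{L}+p$ for some $r\geq1$, where $\mathcal{L}\in\Pic(J_{\bar k})$ is fixed by $\sigma$ and $p\in J^{\vee}(E)$. Let $\phi_{\mathcal L}:J\to J^{\vee}$ be the associated homomorphism. Invariance of $[D]$ says that $\phi_{\mathcal L}(e)+\sigma(p)=p$. So $p+\phi_{\mathcal L}(x)$ is fixed by $\sigma$. As $x$ is generic over $EF$, this forces $\phi_{\mathcal L}=0$. Thus $r[D]$ is a point of $J^{\vee}(E)$. Translations act trivially on $J^{\vee}$, so this point is fixed by $\sigma$ and lies in $J^{\vee}(\bar k)$. It is torsion by Lemma \ref{lem:abelian}(2).

So a multiple of $D$ is the divisor of some $f\in A(x)$, and $u=\sigma(f)/f\in A^{\times}$. Let $H=\Gal(x/A)$. For $h\in H(F)$, the point $x+h$ is a solution with the same locus $x+H$ over $(AF)^{\alg}$. Hence $f(x+h)/f(x)\in F$. The divisor of the restriction of $f$ to $x+H$ is therefore stable under translation by the dense set $H(F)$, so it is zero. As $H$ is complete, this restriction is constant, that is, $f\in(AF)^{\alg}$. By Lemma \ref{lem:rankone}, a power of $f$ becomes fixed after division by an element of $A^{\times}$.
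\end{proof}

\begin{proposition}\label{prop:four}
Assume that no difference Galois group over $E$ contains $\Gm$. Then, for $n=3$ and $C=\Gm$, every decomposable element $c$ is virtually ff-decomposable.
\end{proposition}
\begin{proof}
Take $t$ from Proposition \ref{prop:key}, and $x=\pi(t)\in J$ from Lemma \ref{lem:abelian}(1). The Galois group of $t$ over $E(x)^{\alg}$ is affine and does not contain $\Gm$. Apply Lemma \ref{lem:tower} over $E(x)^{\alg}$, and move $x$ and the tower to be independent from $A_{123}$ over $E$. Descend as in Proposition \ref{prop:affine} to the base $E(x)^{\alg}$, and then use Lemma \ref{lem:descent}(1). After replacing $c$ by a power, we have
\[c=d_{12}d_{13}d_{23},\qquad d_{ij}\in A_{ij}(x)^{\sigma}.\]

For each prime divisor of $J_{A_{123}}$ there is a smallest $w$ such that it is defined over $A_{w}$. The action of $\sigma$ preserves this $w$. Decompose the divisor of $d_{ij}$ accordingly into invariant divisors $D_{ij}^{w}$, $w\subseteq\{i,j\}$. Since $c$ has trivial divisor, for each $w$ the sum of the $D_{ij}^{w}$ over all pairs $\{i,j\}\supseteq w$ is zero. In particular $D_{ij}^{\{i,j\}}=0$. As the divisor of $d_{ij}$ is principal,
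\[[D_{ij}^{\{i\}}]=-[D_{ij}^{\{j\}}]-[D_{ij}^{\emptyset}]\in\Pic(J_{A_{i}})\cap\Pic(J_{A_{j}})=\Pic(J_{E}).\]
By Lemma \ref{lem:divisors}, after passing to a further power of $c$, each $D_{ij}^{w}$ with $|w|\leq1$ is the divisor of some $f_{ij}^{w}\in A_{w}(x)^{\sigma}$. The elements
\[d_{ij}\Big/\prod_{w}f_{ij}^{w}\qquad\text{and}\qquad\prod_{\{i,j\}\supseteq w}f_{ij}^{w}\]
are fixed and have trivial divisor. So they lie in $A_{ij}^{\sigma}$ and $A_{w}^{\sigma}$ respectively. The product of all of them is $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
We use Proposition \ref{prop:criterion} throughout. Part (1) is Lemma \ref{lem:basic}(1). Assume from now on that $E$ is multiplicatively $\sigma$-AS-closed, so that Lemma \ref{lem:basic}(2) applies. Part (2) follows from Propositions \ref{prop:subgroup} and \ref{prop:four}. Part (3) follows from Propositions \ref{prop:nonaffine} and \ref{prop:affine}.
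\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Assume 4-amalgamation over $E$. By Proposition \ref{prop:criterion} and Lemma \ref{lem:basic}(1), $E$ is multiplicatively $\sigma$-AS-closed. By Proposition \ref{prop:subgroup}, no difference Galois group over $E$ contains $\Ga$ or $\Gm$. By Lemma \ref{lem:abelian} they are all affine, and by Lemma \ref{lem:tower} they are solvable. Their unipotent radicals are trivial, so they are anisotropic tori. Conversely, under these conditions Proposition \ref{prop:affine} and Lemma \ref{lem:basic}(2) give $P_{n}(\Ga)$ and $P_{n}(\Gm)$ for all $n$.
\end{proof}

\section{A counterexample to 5-amalgamation}\label{sec:example}

We first prove the second assertion of Theorem \ref{thmD}.

\begin{fact}[Im--Larsen \cite{IL}]
Let $K$ be a field of characteristic $0$ all of whose finite extensions are cyclic. Then every non-zero abelian variety over $K$ has infinite rank over $K$.
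\end{fact}

Suppose that $E$ is full and has a non-affine difference Galois group. The abelian variety $J$ of Lemma \ref{lem:abelian}(1) is then defined over $k$, so $J^{\vee}(k)$ has a non-torsion point. By Lemma \ref{lem:abelian}(2), some difference Galois group over $E$ contains $\Gm$. Thus, over a full base, the conditions in Theorem \ref{thmB}(2) and (3) are equivalent.

For the counterexample, choose $\U$ to contain the difference field $\CC$ with complex conjugation. The main difficulty is to trivialise equations without creating new periodic elements.

\begin{lemma}\label{lem:real}
Let $E\neq\CC$ be closed with $E\cap\bar F=\CC$, and let $t$ solve an equation over $E$. There is a closed set $E'\supseteq E$ with $E'\cap\bar F=\CC$ and $(E'F)^{\alg}=(E(t)F)^{\alg}$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem:normal} to $E(t)$, and put $N=E(t_{0})$ and $\tau=\sigma^{m}$. The field $N\bar F=E(t)\bar F$ is $\sigma$-stable. Replacing $m$ by an even multiple, we may therefore assume that $N(z)=\sigma(N)(z)$ for a finite tuple $z$ fixed by $\tau$. Note that $\tau$ is the identity on $\CC$.

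Let $\Gamma$ be the group of automorphisms of $N$ that commute with $\tau$ and induce a power of $\sigma$ on $E$. As $\sigma$ has infinite order on $E$, there is a natural homomorphism $\Gamma\to\mathbb{Z}$. Since $N^{\tau}=\CC$, its kernel is $G_{0}(\CC)$, acting by $t_{0}\mapsto t_{0}\gamma$.

This homomorphism is surjective. Indeed, $N$ and $\sigma(N)$ are both linearly disjoint from $\CC(z)$ over $\CC$. So $\sigma(t_{0})=\omega_{z}(t_{0})$ for a birational map $\omega_{z}:G_{0}\dashrightarrow G_{0}^{\sigma}$ over $E(z)$. Applying $\tau$ gives the identity of rational maps $\omega_{z}^{\tau}(g_{0}X)=\sigma(g_{0})\,\omega_{z}(X)$. Specialise $z$ to a sufficiently general complex point of its locus. This point is fixed by $\tau$, so we obtain a birational map $\omega$ over $E$ satisfying the same identity. Then $t_{0}\mapsto\omega(t_{0})$ defines an element $s\in\Gamma$ inducing $\sigma$ on $E$.

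Conjugation by $s$ sends $\gamma\in G_{0}(\CC)$ to $t_{0}^{-1}\,\omega^{-1}(\omega(t_{0})\bar\gamma)$. This is a regular function of the complex conjugate $\bar\gamma$, so it is continuous. Hence $\Gamma/\langle\tau\rangle$ is a real Lie group with $m$ components and identity component $G_{0}(\CC)$. In a Lie group with finitely many components, every component contains an element of finite order, because it meets a maximal compact subgroup. So we may choose $s$, still inducing $\sigma$ on $E$, such that $s^{mr}=\tau^{r}$ for some $r\geq1$.

Now $(N,s)$ is a difference field extension of $E$ whose periodic elements are $\CC$. The same holds for its algebraic closure. Embed the latter in $\U$ over $E$, and let $E'$ be the image. The image of $t_{0}$ solves the same $\sigma^{mr}$-equation as $t_{0}$, so the two differ by an element of $G_{0}(\bar F)$.
\end{proof}

Let $G$ be a twisted group over a base with $\bar k=\CC$. As $G$ and $\varphi$ are defined over $\CC$, which is fixed by $\sigma^{2}$, we can write $\sigma_{G}^{2}=\theta_{G}\circ\sigma^{2}$. Here $\theta_{G}$ is an algebraic automorphism of $G$ of finite order that commutes with $\sigma_{G}$.

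Let $J_{0}$ be an elliptic curve over $\mathbb{Q}$. Let $E_{0}$ be the closed set generated over $\CC$ by independent generic points $e_{j}\in J_{0}$, $j\in\mathbb{Z}$, with $\sigma(e_{j})=e_{j+1}$. Then $E_{0}\cap\bar F=\CC$. Twist $J=J_{0}\times J_{0}$ by $\varphi(y_{1},y_{2})=(y_{2},-y_{1})$, so that $\theta_{J}=-1$. Let $x=(y,\sigma(y))$, where
\[\sigma^{2}(y)+y=e_{0}.\]
Then $\sigma_{J}(x)=x+(-e_{0},0)$.

We have $x\notin(E_{0}F)^{\alg}$. Otherwise there would be a smallest finite set of indices $j$ such that $y$ is algebraic over $\bar F$ and the corresponding $e_{j}$. It is non-empty, say with minimum $a$ and maximum $b$. But then $\sigma^{2}(y)+y$ depends on both $e_{a}$ and $e_{b+2}$, which is absurd.

Call a closed set $E\supseteq E_{0}$ \emph{good} if $E\cap\bar F=\CC$ and $x\notin(EF)^{\alg}$.

\begin{lemma}\label{lem:good}
Let $E$ be good, and let $t\in G$ solve an equation over $E$. There is a good $E'\supseteq E$ such that $\Gal(t/E')$ does not contain $\Gm$.
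\end{lemma}
\begin{proof}
Let $G_{\mathrm{ant}}$ be the largest anti-affine subgroup of $G$. It is connected and central, and it maps onto the largest abelian variety quotient of $G$, see \cite{Br}. Put $R=(\theta_{G}-1)G_{\mathrm{ant}}$. This is a $\sigma_{G}$-stable central subgroup defined over $\CC$. As $\theta_{G}$ has finite order, it has only finitely many fixed points in $R$. Let $\bar t$ be the image of $t$ in $G/R$, and apply Lemma \ref{lem:real} to $\bar t$ to obtain $E'$. Then $\Gal(t/E')\subseteq R$.

Cocharacters of the commutative group $R$ are defined over $\CC$. So a cocharacter that is fixed by $\sigma_{G}$ is fixed by $\theta_{G}$, and is trivial. Hence $R$ does not contain $\Gm$.

Suppose that $x\in(E'F)^{\alg}$. Then $H=\Gal((\bar t,x)/E)$ has finite kernel in its projection to $G/R$. Let $J_{1}$ be the largest abelian variety quotient of $G/R$. By the choice of $R$ we have $\theta_{J_{1}}=1$. Let $Y$ be the image of $H$ in $J_{1}\times J$. The kernel of $H\to J_{1}$ is affine, so its image in $J$ is finite. Hence $Y\to J_{1}$ has finite kernel.

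On the other hand, the abelian subvariety $Y$ is defined over $\CC$ and is stable under the twisted action of $\sigma$. So it is stable under $\theta=(1,-1)$. Since $E$ is good, $Y$ has non-zero image in $J$. Thus $(\theta-1)Y$ is an infinite subgroup of the kernel of $Y\to J_{1}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
The second assertion was proved at the beginning of this section. For the first, note that unions of chains of good sets are good, and that Galois groups shrink as the base grows. Iterating Lemma \ref{lem:good}, we obtain a good $E$ over which no difference Galois group contains $\Gm$.

Let $u\in E^{\times}$. The equation $\sigma(f)=uf$ has trivial Galois group. By Lemma \ref{lem:rankone}, $u=\zeta\,\sigma(a)/a$ for some $a\in E^{\times}$ and a root of unity $\zeta$. Moreover $\zeta=\bar b/b$ for $b=\zeta^{-1/2}\in\CC$. So $E$ is multiplicatively $\sigma$-AS-closed.

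Finally, $\Gal(x/E)$ is a non-zero abelian variety. By Theorem \ref{thmB}, in any expansion of $\U$ to a monster model of $\ACFA^{\times}$, 4-amalgamation holds over $E$ and 5-amalgamation fails.
\end{proof}

\section{Questions and remarks}

\subsection{Simplicity}
By Theorems \ref{thmB} and \ref{thmC}, both $\ACFA^{\times}$ and $\ACFA^{+,\times}$ have $n$-amalgamation over models for all $n$. The case $n=3$ and the Kim--Pillay theorem show that they are simple, and that forking is the same as in $\ACFA$.

\subsection{Other characters}
The obstruction in Proposition \ref{prop:nonaffine} is the cocycle of an extension of an abelian variety by $\Gm$. In the example of Section \ref{sec:example}, the class of such an extension cannot be found in the base. It has to be supplied by a fourth corner, which raises the level by one. One can also add a generic character on $C(F)$ for any commutative algebraic group $C$. Does 5-amalgamation over a base imply $n$-amalgamation for all $n$ in each of these theories?

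\subsection{Definable groupoids}
We have not addressed the question in \cite[Section 6.2]{L2} of attaching non-eliminable groupoids to failures of 4-amalgamation. The subgroups in Proposition \ref{prop:subgroup} and the extensions in Lemma \ref{lem:abelian} are natural candidates for constructing them. It would be interesting to know which higher groupoid corresponds to the example of Theorem \ref{thmD}.

\end{document}
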